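\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\bE}{\bm E}
\newcommand{\bF}{\bm F}
\newcommand{\bG}{\bm G}
\newcommand{\bK}{\bm K}
\newcommand{\bT}{\bm T}
\newcommand{\bpsi}{\bm\psi}
\newcommand{\bdelta}{\bm\delta}
\newcommand{\W}{\mathbb W}
\newcommand{\CU}{C_{\mathbb U}}
\newcommand{\aU}{\alpha_{\mathbb U}}
\newcommand{\mfH}{\mathfrak H}
\newcommand{\mfS}{\mathfrak S}
\newcommand{\LOLZ}{\mathrm{LOLZ}}
\newcommand{\syrow}{\mathrm{syrow}}
\newcommand{\lsc}{\ell_{\mathrm{scatt}}}
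\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dom}{dom}
\newcommand{\STEP}[1]{\noindent\emph{#1}}

\title{A short proof of the Laue-zone approximation\\
for the Darwin--Howie--Whelan equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Simulations in transmission electron microscopy solve the
Darwin--Howie--Whelan equations on a finite set of beams. Koprucki, Maltsi,
and Mielke bounded the error made by keeping only the lowest-order Laue zone.
They first localize the solution to a ball, using exponentially weighted
norms, and then reduce the ball to a neighborhood of the Ewald sphere. We show
that the localization can be omitted. Near the Ewald sphere the retained beams
are far away from the discarded ones, so energy conservation and one use of
Duhamel's formula suffice. The resulting bound implies theirs, holds for
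specimens of any thickness, and also covers the systematic-row approximation.
\end{abstract}

\section{Introduction}
\label{se:intro}

The Darwin--Howie--Whelan (DHW) equations \cite{Darw14,HowWhe61} govern the
amplitudes $\psi_g(z)$ of the beams into which a crystal diffracts a fast
electron, see \cite{Degr03} for the physical background. Here $z\in[0,z_*]$ is
the depth in the specimen, and the beams are labeled by points $g$ of the dual
lattice $\Lambda^*\subset\R^d$. For a set of beams $\bG$ with
$0\in\bG\subset\Lambda^*$ the equations read
\begin{equation}
\label{eq:DHW}
\begin{aligned}
&\frac{\rho_g}{\pi}\,\dot\psi_g
 =\ii\Big(\sigma_g\psi_g+\sum_{h\in\bG}U_{g-h}\psi_h\Big),
 \qquad \psi_g(0)=\delta_{0,g},\qquad g\in\bG,\\
&\text{with }\ \rho_g=(k_0{+}g)\cdot\nu\ \text{ and }\
 \sigma_g=-|g|^2-2k_0\cdot g .
\end{aligned}
\end{equation}
The data are the incoming wave vector $k_0$, the unit normal $\nu$ of the
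specimen, and the Fourier coefficients $U_g$ of the potential. We assume
$\rho_0>0$ and
\begin{equation}
\label{eq:U}
U_{-g}=\overline{U_g},\qquad |U_g|\le \CU\,\ee^{-\aU|g|}
\qquad\text{for all }g\in\Lambda^*,
\end{equation}
where $\CU,\aU>0$.

The dependence of the solution on $\bG$ was analyzed by Koprucki, Maltsi, and
Mielke in \cite{KMM21}. Their reference solution $\bpsi^\gamma$ uses all beams
with $\rho_g\ge\gamma\rho_0$. Their analysis culminates in
\cite[Thm.\,4.2]{KMM21}, which compares $\bpsi^\gamma$ for $\gamma=1/2$ with
the solution on the lowest-order Laue zone $\bG_\LOLZ$. This is a disk of
lattice points in the plane that touches the Ewald sphere
$\mathbb S_{\mathrm{Ew}}=\{g\in\R^d:|k_0{+}g|=|k_0|\}$ at the origin. If
$|k_0|$ is large and $0\le z\le z_*\le N_0|\alpha_*k_0|^{1/3}|k_0|/\CU$, then
\begin{equation}
\label{eq:I.LOLZ}
\|\bpsi^\gamma(z)-\bpsi^\LOLZ(z)\|_{\bG_\LOLZ}
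\le N_1\Big(\frac1{|\alpha_*k_0|^2}
 +\frac{\alpha_*\CU^2}{|k_0|^2}\,z_*\Big)\|\bdelta\| .
\end{equation}
Here $\|\bpsi\|_{\bG}^2=\sum_{g\in\bG}\rho_g|\psi_g|^2$ is the wave flux,
$\bdelta$ is the initial value, $\alpha_*$ is a fixed length such as the
lattice constant, and $N_1$ depends on neither $|k_0|$ nor $\CU$. The purpose
of this paper is to give a simpler proof of this theorem.

The proof in \cite{KMM21} consists of two reductions. The first one leads to a
ball of radius $M\sim|k_0|^{1/2}$. It requires conjugating the equation with
an exponential weight, a Schur test for the resulting perturbation, Gronwall's
lemma, and Duhamel's formula (Theorem 3.4, Lemma 3.5, and Theorem 3.6 there).
The second one leads from the ball to the Laue zone by energy conservation and
Duhamel's formula (Lemma 3.8, Proposition 3.9, and Theorem 3.10 there). The
ball is needed because the energy controls only beams whose excitation error
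$s_g=\sigma_g/(2\rho_g)$ is not small. It gives no information on the
higher-order Laue zones, which are discarded although they lie close to the
Ewald sphere.

Our observation is that these beams need no a priori bound. Call $g$
\emph{resonant} if $|s_g|$ is below a threshold $s_*$, and measure the error
on $\bG_\LOLZ$ \emph{together with all resonant beams}. The error then has two
kinds of sources. The first is scattering out of nonresonant beams, whose
amplitudes are small by energy conservation. The second is scattering from a
retained resonant beam directly into a discarded resonant beam. For a suitable
$s_*$ the former satisfy $|g|<M/2$ and the latter $|g|>M$, so only the
coefficients $U_q$ with $|q|\ge M/2$ are involved. Thus the whole first
reduction is replaced by a bound on the tail of the series $\sum_q|U_q|$.

Section \ref{se:Estimates} carries this out for arbitrary beam sets, and
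Section \ref{su:LOLZ} deduces \eqref{eq:I.LOLZ}. Since Gronwall's lemma is not
used, we obtain a bound that is linear in $|z|$ on all of $\R$, and algebraic
decay of $U_g$ would be enough, see Remark \ref{re:Algebraic}. The
systematic-row approximation \cite[Thm.\,4.3]{KMM21} follows in Section
\ref{su:Row} from the same estimate. For completeness, Section \ref{su:Balls}
also recovers the exponential estimate for balls
\cite[Thm.\,3.6, Cor.\,3.7]{KMM21} with its original constants. That section
is a shortened form of the weighted-norm argument of \cite{KMM21}, and the
other proofs do not use it.

Several of our ingredients are known. The idea of controlling nonresonant
beams by the conserved energy norm comes from \cite[Sec.\,3.4]{KMM21}; we
prove what we need in Lemma \ref{le:Energy}. Bounding an error by the integral
of a residual is standard for unitary evolutions, see e.g.\
\cite[Lem.\,7.1]{HagJoy01}, and the separation of resonant lattice sites is a
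classical tool for small-divisor problems \cite{FroSpe83,CraWay93}. Error
bounds for the restriction of a quantum evolution to an isolated energy band
are given in \cite{GYSH20}, and \cite{YMH22} requires a gap only between the
band and the states directly coupled to it. We cannot assume such a gap, as
retained and discarded beams may be coupled and have equal excitation errors.
The only result that we use without proof is the existence of the unitary
group of a self-adjoint operator.

\section{The model}
\label{se:Model}

We follow the notation of \cite{KMM21}. For $\gamma\in{]0,1[}$ and $M>0$ let
\[
\bG_\gamma:=\{g\in\Lambda^*:\rho_g\ge\gamma\rho_0\}
\quad\text{and}\quad
\bG^M:=\{g\in\Lambda^*:|g|\le M\}.
\]
Further, $\kappa_*$ is the length of a shortest nonzero vector in $\Lambda^*$,
and $\mfS_m(\beta):=\sum_{q\in\Lambda^*}|q|^m\ee^{-\beta|q|}$ for $\beta>0$.
Sequences are always extended by $0$, so that all solutions lie in one Hilbert
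space $\mfH$, namely the space of sequences on $\bG_\gamma$ with scalar
product $\langle a,b\rangle=\sum_g\rho_g a_g\overline{b_g}$ and norm
$\|\cdot\|$. For $X\subset\bG_\gamma$ we denote by $P_X$ the multiplication by
the indicator function of $X$, and we set $\|a\|_X:=\|P_Xa\|$.

Dividing \eqref{eq:DHW} by $\rho_g/\pi$ produces the operators
\[
(Sa)_g:=s_ga_g\quad\text{and}\quad
(\W a)_g:=\frac\pi{\rho_g}\sum_{h\in\bG_\gamma}U_{g-h}\,a_h .
\]
We measure the scattering over distances of at least $L$ by the nonincreasing
function
\[
u(L):=\frac{\pi}{\gamma\rho_0}\sum_{q\in\Lambda^*,\ |q|\ge L}|U_q|,
\qquad u(\infty):=0 .
\]
Indeed, we have
$\langle\W a,b\rangle=\pi\sum_qU_q\sum_ha_h\overline{b_{h+q}}$. By the
Cauchy--Schwarz inequality the inner sum has modulus at most
$\|a\|\,\|b\|/(\gamma\rho_0)$, and it vanishes if $|q|$ is less than the
distance between the supports of $a$ and $b$. Hence
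\begin{equation}
\label{eq:Block}
\|P_X\W P_Y\|\le u\big(\dist(X,Y)\big)\le u(0)
\qquad\text{for all }X,Y\subset\bG_\gamma,
\end{equation}
where the distance to the empty set is $\infty$. By $U_{-q}=\overline{U_q}$,
the same formula shows that $\W$ is Hermitian.

For $0\in\bG\subset\bG_\gamma$ the operator
\[
H_{\bG}:=2\pi S+P_{\bG}\W P_{\bG}
\]
is the sum of a real diagonal operator and a bounded Hermitian one. It is
therefore self-adjoint on $\dom S=\{a\in\mfH:Sa\in\mfH\}$ and generates a
unitary group, see \cite[Sec.\,VIII.4]{ReeSim80}. Since $P_{\bG}$ commutes
with $H_{\bG}$, the function
\[
\bpsi^{\bG}(z):=\ee^{\ii zH_{\bG}}\bdelta,\qquad\bdelta=(\delta_{0,g})_g,
\]
vanishes outside $\bG$ and is the solution of \eqref{eq:DHW}. Because of
$\bdelta\in\dom S$, it belongs to $\mathrm C^1(\R;\mfH)$, takes values in
$\dom S$, and satisfies
\begin{equation}
\label{eq:Conserv}
\|\bpsi^{\bG}(z)\|=\|\bdelta\|\quad\text{and}\quad
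\|H_{\bG}\bpsi^{\bG}(z)\|=\|H_{\bG}\bdelta\|\qquad\text{for all }z\in\R .
\end{equation}
We abbreviate $\bpsi^\gamma:=\bpsi^{\bG_\gamma}$.

\section{Mathematical estimates}
\label{se:Estimates}

\subsection{Smallness of nonresonant beams}

The conservation laws \eqref{eq:Conserv} bound $S\bpsi^{\bG}$, and with it the
beams away from the Ewald sphere.

\begin{lemma}[Energy bound]
\label{le:Energy}
Let $0\in\bG\subset\bG_\gamma$, and let $X\subset\bG_\gamma$ be a set on which
$|s_g|\ge s_*>0$. Then
\[
\|\bpsi^{\bG}(z)\|_X\le\frac{u(0)}{\pi s_*}\,\|\bdelta\|
\qquad\text{for all }z\in\R .
\]
\end{lemma}

\begin{proof}
From $s_0=0$ we get $H_{\bG}\bdelta=P_{\bG}\W\bdelta$. Thus \eqref{eq:Block}
and \eqref{eq:Conserv} give
\[
2\pi s_*\|\bpsi^{\bG}\|_X\le\|2\pi S\bpsi^{\bG}\|
\le\|H_{\bG}\bpsi^{\bG}\|+u(0)\|\bpsi^{\bG}\|\le2u(0)\|\bdelta\| .\qedhere
\]
\end{proof}

\subsection{Error estimate via separation of resonant beams}

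We compare the solutions for two beam sets $\bG\subset\bF$ on an intermediate
set $\bK$, which we are free to choose.

\begin{lemma}[Comparison]
\label{le:Compare}
For $0\in\bG\subset\bK\subset\bF\subset\bG_\gamma$ and $z\in\R$ we have
\[
\|\bpsi^{\bF}(z)-\bpsi^{\bG}(z)\|_{\bK}
\le\Big|\int_0^z\|r(\zeta)\|\,\dd\zeta\Big|
\quad\text{with }\
r=P_{\bK}\W P_{\bF\setminus\bK}\bpsi^{\bF}
  +P_{\bK\setminus\bG}\W\bpsi^{\bG}.
\]
\end{lemma}

\begin{proof}
The difference $A=P_{\bK}\bpsi^{\bF}-\bpsi^{\bG}$ is continuously
differentiable, takes values in $\dom S$, and satisfies $A(0)=0$. Since $S$
commutes with $P_{\bK}$, we find
\[
-\ii\dot A-H_{\bK}A
=(P_{\bK}H_{\bF}-H_{\bK}P_{\bK})\bpsi^{\bF}+(H_{\bK}-H_{\bG})\bpsi^{\bG}=r .
\]
Hence $A(z)=\ii\int_0^z\ee^{\ii(z-\zeta)H_{\bK}}r(\zeta)\,\dd\zeta$, and the
claim follows by unitarity.
\end{proof}

The central estimate is obtained by putting all resonant beams into $\bK$.

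\begin{theorem}[Separated resonances]
\label{th:Separation}
Let $0\in\bG\subset\bF\subset\bG_\gamma$ and $s_*>0$. Set
\[
\bE:=\{g\in\bF:|s_g|<s_*\}\quad\text{and}\quad
L:=\dist(\bE\cap\bG,\,\bE\setminus\bG).
\]
Then for all $z\in\R$ we have
\begin{equation}
\label{eq:Separation}
\|\bpsi^{\bF}(z)-\bpsi^{\bG}(z)\|_{\bG\cup\bE}
\le|z|\,\Big(u(L)+\frac{2\,u(0)^2}{\pi s_*}\Big)\|\bdelta\| .
\end{equation}
\end{theorem}

\begin{proof}
For $\bK=\bG\cup\bE$ the residual in Lemma \ref{le:Compare} is
\[
r=P_{\bK}\W P_{\bF\setminus\bK}\bpsi^{\bF}
 +P_{\bE\setminus\bG}\W P_{\bG\setminus\bE}\bpsi^{\bG}
 +P_{\bE\setminus\bG}\W P_{\bE\cap\bG}\bpsi^{\bG}.
\]
On $\bF\setminus\bK$ and on $\bG\setminus\bE$ we have $|s_g|\ge s_*$. By Lemma
\ref{le:Energy} and $\|\W\|\le u(0)$, each of the first two terms has norm at
most $u(0)^2\|\bdelta\|/(\pi s_*)$. By \eqref{eq:Block} and
\eqref{eq:Conserv}, the third has norm at most $u(L)\|\bdelta\|$.
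\end{proof}

\section{Special approximations}
\label{se:Special}

\subsection{Beam sets in the tangent plane}
\label{su:Tangent}

The lowest-order Laue zone and the systematic row both lie in the tangent
plane $\bT_{k_0}:=\{\eta\in\R^d:k_0\cdot\eta=0\}$. For such sets the
separation of the resonant beams can be read off from the formula for
$\sigma_g$.

\begin{proposition}[Tangential beam sets]
\label{pr:Tangent}
Let $\gamma=1/2$, $0<M\le\rho_0/2$, and
$0\in\bG\subset\bT_{k_0}\cap\bG^{\rho_0/2}$. Assume that
\begin{equation}
\label{eq:Layer}
|k_0\cdot h|\ge M^2\qquad\text{for all }h\in\bG^M\setminus\bG .
\end{equation}
Then for all $z\in\R$ we have
\begin{equation}
\label{eq:Tangent}
\|\bpsi^\gamma(z)-\bpsi^{\bG}(z)\|_{\bG}
\le|z|\,\Big(u(M/2)+\frac{8|k_0|}{M^2}\,u(0)^2\Big)\|\bdelta\| .
\end{equation}
\end{proposition}

\begin{proof}
On $\bG^{\rho_0/2}$ we have $\rho_0\le2\rho_g\le3\rho_0$, and in particular
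$\bG\subset\bG_\gamma$. We apply Theorem \ref{th:Separation} with
$\bF=\bG_\gamma$ and $s_*=M^2/(12\rho_0)$, so that $|\sigma_g|<M^2/4$ on
$\bE\cap\bG^{\rho_0/2}$.

For $g\in\bE\cap\bG$ we have $|g|^2=|\sigma_g|$, and hence $|g|<M/2$. For
$h\in\bG^M\setminus\bG$ we have $|\sigma_h|\ge2|k_0\cdot h|-|h|^2\ge M^2$, and
hence $h\notin\bE$. Thus $|h|>M$ on $\bE\setminus\bG$, which gives $L\ge M/2$.
Finally, $2/(\pi s_*)\le8|k_0|/M^2$.
\end{proof}

To evaluate \eqref{eq:Tangent} we use the scattering length
$\lsc:=|k_0|/\CU$. If $\gamma=1/2$ and $\rho_0\ge\theta|k_0|$ with $\theta>0$,
then \eqref{eq:U} yields
\begin{equation}
\label{eq:Tail}
u(L)\le\frac{N_2}{\lsc}\,\ee^{-\aU L/2}\quad\text{for all }L\ge0,
\qquad\text{where }N_2:=\frac{2\pi}{\theta}\,\mfS_0(\aU/2).
\end{equation}

\subsection{The lowest-order Laue zone}
\label{su:LOLZ}

A point $g\in\bT_{k_0}$ has distance $(|k_0|^2{+}|g|^2)^{1/2}-|k_0|$ from the
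Ewald sphere. Hence the lowest-order Laue zone of \cite{KMM21} is
\begin{equation}
\label{eq:GLOLZ}
\begin{aligned}
\bG_\LOLZ&:=\big\{g\in\Lambda^*\cap\bT_{k_0}:
   \dist(g,\mathbb S_{\mathrm{Ew}})\le\kappa_*/2\big\}\\
&\phantom{:}=\big\{g\in\Lambda^*\cap\bT_{k_0}:
   |g|^2\le\kappa_*|k_0|+\kappa_*^2/4\big\}.
\end{aligned}
\end{equation}
We write $\bpsi^\LOLZ$ for the associated solution. The direction of $k_0$
enters the estimate only through two numbers $\theta\in{]0,1]}$ and
$\mu\in{]0,\kappa_*]}$ such that
\begin{equation}
\label{eq:Orient}
\rho_0\ge\theta|k_0|\qquad\text{and}\qquad
|k_0\cdot h|\ge\mu|k_0|\quad\text{for all }h\in\Lambda^*\setminus\bT_{k_0}.
\end{equation}
Such numbers exist for every direction admitted in \cite{KMM21}, i.e.\
whenever $\rho_0>0$ and $\Lambda^*\cap\bT_{k_0}$ has rank $d-1$. Indeed, the
values $h\cdot k_0/|k_0|$ then form a finitely generated subgroup of $\R$ of
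rank one. It equals $\tau\Z$ for some $\tau>0$, and we can take
$\mu=\min\{\tau,\kappa_*\}$. The proof in \cite{KMM21} works with
$\theta\approx1$ and $\mu=\kappa_*$.

\begin{theorem}[LOLZ approximation]
\label{th:LOLZ}
Assume \eqref{eq:U}, \eqref{eq:Orient}, $\gamma=1/2$, and
$|k_0|\ge k_*:=8\kappa_*/\theta^2$. Then for all $z\in\R$ we have
\begin{equation}
\label{eq:LOLZ}
\|\bpsi^\gamma(z)-\bpsi^\LOLZ(z)\|_{\bG_\LOLZ}
\le\Big(N_2\,\frac{|z|}{\lsc}\,\ee^{-\aU\sqrt{\mu|k_0|}/4}
 +\frac{8N_2^2}{\mu}\,\frac{|z|}{\lsc^2}\Big)\|\bdelta\| .
\end{equation}
In particular, for each $N_0>0$ there is a constant $N_1$, independent of
$|k_0|$ and $\CU$, such that \eqref{eq:I.LOLZ} holds whenever
$0\le z\le z_*\le N_0|\alpha_*k_0|^{1/3}\lsc$.
\end{theorem}

\begin{proof}
Set $M=(\mu|k_0|)^{1/2}$. From $|k_0|\ge k_*$ we obtain
\[
M^2\le\kappa_*|k_0|+\kappa_*^2/4\le2\kappa_*|k_0|\le\rho_0^2/4 .
\]
By \eqref{eq:GLOLZ} this gives
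$\bG^M\cap\bT_{k_0}\subset\bG_\LOLZ\subset\bG^{\rho_0/2}$. Hence every
$h\in\bG^M\setminus\bG_\LOLZ$ lies outside $\bT_{k_0}$, and \eqref{eq:Layer}
follows from \eqref{eq:Orient}. Inserting \eqref{eq:Tail} into
\eqref{eq:Tangent} proves \eqref{eq:LOLZ}. The last assertion then holds with
\[
N_1=\max\Big\{N_0N_2\,\sup_{t>0}\,(\alpha_*t)^{7/3}\ee^{-\aU\sqrt{\mu t}/4},\
 \frac{8N_2^2}{\mu\alpha_*}\Big\}<\infty .\qedhere
\]
\end{proof}

\begin{remark}[Algebraic decay]
\label{re:Algebraic}
Apart from \eqref{eq:Tail}, the decay of $U_g$ was used only through
$u(0)<\infty$. Suppose that the bound in \eqref{eq:U} is replaced by
$\sum_q(1{+}|\alpha_*q|)^{14/3}|U_q|\le\CU$. Then
$u(L)\le2\pi(\theta\lsc)^{-1}(1{+}\alpha_*L)^{-14/3}$. Under the same
restriction on $z_*$, the term $z_*u(M/2)$ is bounded by a constant times
$|\alpha_*k_0|^{1/3-7/3}$. So \eqref{eq:I.LOLZ} remains true for such
potentials.
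\end{remark}

\subsection{The systematic row}
\label{su:Row}

As in \cite[Sec.\,4.4]{KMM21}, let $\Lambda^*=\Z^3$, $\nu=(0,0,1)$, and
$k_0=(k_x,0,k_z)$ with $k_z>0$ and $k_x=c_*|k_0|^{2/3}$ for a fixed $c_*>0$.
We write $\bpsi^\syrow$ for the solution on
\[
\bG_\syrow:=\big\{(0,n,0):n\in\Z,\ |n|\le|k_0|^{1/4}\big\}\subset\bT_{k_0}.
\]

\begin{theorem}[Systematic-row approximation]
\label{th:Row}
Assume \eqref{eq:U} and $\gamma=1/2$. For each $N_0>0$ there are $k_*$ and
$N_1$, independent of $|k_0|$ and $\CU$, such that $|k_0|\ge k_*$ and
$0\le z\le z_*\le N_0|\alpha_*k_0|^{1/5}\lsc$ imply
\[
\|\bpsi^\gamma(z)-\bpsi^\syrow(z)\|_{\bG_\syrow}
\le N_1\Big(\frac1{|\alpha_*k_0|^2}
 +\frac{\alpha_*^{3/2}\CU^2}{|k_0|^{3/2}}\,z_*\Big)\|\bdelta\| .
\]
\end{theorem}

\begin{proof}
Set $M=|k_0|^{1/4}$. For large $|k_0|$ we have $\rho_0=k_z\ge|k_0|/2\ge2M$.
Let $h\in\bG^M\setminus\bG_\syrow$. If $h_z\ne0$, then
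$|k_0\cdot h|\ge|k_0|/2-c_*|k_0|^{11/12}$. If $h_z=0$, then $h_x\ne0$ and
$|k_0\cdot h|\ge c_*|k_0|^{2/3}$. For large $|k_0|$ both lower bounds exceed
$M^2$, which is \eqref{eq:Layer}. By \eqref{eq:Tangent} and \eqref{eq:Tail}
with $\theta=1/2$, the error at any $z\in\R$ is at most
\[
\Big(N_2\,\frac{|z|}{\lsc}\,\ee^{-\aU|k_0|^{1/4}/4}
 +8N_2^2\,\frac{\CU^2}{|k_0|^{3/2}}\,|z|\Big)\|\bdelta\| .
\]
The assertion follows because $t^{11/5}\ee^{-\aU t^{1/4}/4}$ is bounded for
$t>0$.
\end{proof}

\subsection{Beam sets containing a ball}
\label{su:Balls}

The reduction to a ball was not needed above, but it is of independent
interest. We derive it from Lemma \ref{le:Compare}, now for arbitrary
$\gamma\in{]0,1[}$. As in \cite[Sec.\,3.2]{KMM21} we use an exponential
weight, a device familiar from \cite{ComTho73}. We cut the weight off at
$|g|=M$, so that the weighted flux can be differentiated directly.

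\begin{theorem}[Cut-off error]
\label{th:Ball}
Assume \eqref{eq:U}, $\bG^M\subset\bF\subset\bG_\gamma$, and $0<\alpha<\aU$.
With $\kappa:=\frac{\pi\CU}{\gamma\rho_0}\,\alpha\,\mfS_1(\aU{-}\alpha)$ we
have, for all $z\in\R$,
\begin{subequations}
\begin{align}
\label{eq:Ball.a}
\|\bpsi^{\bF}(z)\|_{\bF\setminus\bG^M}
 &\le\ee^{\kappa|z|-\alpha M}\|\bdelta\|,\\
\label{eq:Ball.b}
\|\bpsi^{\bF}(z)-\bpsi^{\bG^M}(z)\|_{\bG^M}
 &\le\frac{\mfS_0(\aU)-1}{\alpha\,\mfS_1(\aU{-}\alpha)}\,
 \ee^{\kappa|z|-\alpha M}\|\bdelta\| .
\end{align}
\end{subequations}
Consequently, the solutions for two such sets $\bF$ differ on $\bG^M$ by at
most twice the right-hand side of \eqref{eq:Ball.b}.
\end{theorem}

\begin{proof}
\STEP{Step 1. Weighted flux.}
Write $\bpsi^{\bF}=(\psi_g)_g$, and let $w_g=\ee^{\alpha\min\{|g|,M\}}$ and
$\Phi=\sum_g\rho_gw_g^2|\psi_g|^2$. The weight is bounded, so $\Phi$ is
continuously differentiable. The real diagonal operator $S$ does not
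contribute to $\dot\Phi$, and $U_{-q}=\overline{U_q}$ gives
\[
\dot\Phi=\ii\pi\sum_{g,h}(w_g^2-w_h^2)\,U_{g-h}\,\psi_h\overline{\psi_g}.
\]
We have $|w_g^2-w_h^2|\le2w_gw_h\sinh(\alpha|g{-}h|)$, and $\sinh t\le t\ee^t$
for $t\ge0$. Using the Cauchy--Schwarz inequality as for \eqref{eq:Block}, we
obtain
\[
|\dot\Phi|\le\frac{2\pi}{\gamma\rho_0}\sum_q|U_q|\sinh(\alpha|q|)\,\Phi
\le2\kappa\,\Phi .
\]
Hence $\Phi(z)\le\ee^{2\kappa|z|}\|\bdelta\|^2$. This implies
\eqref{eq:Ball.a}, because $w_g=\ee^{\alpha M}$ outside $\bG^M$.

\STEP{Step 2. Comparison.}
In Lemma \ref{le:Compare} we take $\bG=\bK=\bG^M$. Disjoint subsets of
$\Lambda^*$ have distance at least $\kappa_*$, so \eqref{eq:Block} and
\eqref{eq:Ball.a} give
$\|r(\zeta)\|\le u(\kappa_*)\,\ee^{\kappa|\zeta|-\alpha M}\|\bdelta\|$.
Integrating and using
$u(\kappa_*)\le\frac{\pi\CU}{\gamma\rho_0}\big(\mfS_0(\aU)-1\big)$, we arrive
at \eqref{eq:Ball.b}.
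\end{proof}

\end{document}
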